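\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\pt}{\operatorname{pt}}
\newcommand{\Span}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Cyclic Parallelisms in Projective Spaces\\ of Large Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A parallelism of $\PG(n,q)$ is a partition of its lines into spreads. It is cyclic
if the powers of one collineation permute the spreads transitively. White proved
that a cyclic parallelism can exist only if $n$ is odd and $\gcd(n,q-1)=1$. The
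existence question is settled for $q=2$ and for $n=3$, and beyond these cases an
example was known only in $\PG(5,3)$. We prove that for every prime power $q$ the
necessary conditions are sufficient once $n$ is large enough. If $n$ is also a
prime, the base spread can be taken to be invariant under the Frobenius map. This
proves a conjecture of Etzion and Vardy in all but finitely many dimensions over
each field.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and let $\PG(n,q)$, $n\geq 3$, be the projective space
whose points and lines are the subspaces of dimension one and two in $\F_q^{n+1}$.
A \emph{spread} is a set of lines which partitions the points. Spreads exist
exactly when $n$ is odd. A \emph{parallelism} is a partition of all the lines into
spreads. Every spread has one line through a given point, so a parallelism has
$$
v=\frac{q^n-1}{q-1}
$$
spreads. A parallelism is \emph{transitive} if a group of collineations permutes
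its spreads transitively, and \emph{cyclic} if this group can be taken to be cyclic.

The subject goes back to Kirkman's schoolgirl problem, which is solved by a
parallelism of $\PG(3,2)$. Denniston~\cite{Den72} found parallelisms of $\PG(3,q)$
for all $q$, and Beutelspacher~\cite{Beu74} found them whenever $n+1$ is a power
of two. Constructions for all odd $n$ were given for $q=2$ in~\cite{Bak76,ZZS71}
and for $q\in\{3,4,8,16\}$ in~\cite{XuFe23}. The book~\cite{Joh10} surveys the area.

Much less is known about transitive parallelisms. Baker's parallelisms of
$\PG(n,2)$~\cite{Bak76} are cyclic. Cyclic parallelisms of $\PG(3,8)$ and
$\PG(3,5)$ were found by Denniston~\cite{Den73} and Prince~\cite{Pri98}. Penttila
and Williams~\cite{PeWi98} constructed them in $\PG(3,q)$ for all
$q\equiv 2 \pmod 3$. White~\cite{Whi02} showed that no other $q$ is possible in
dimension three, and he obtained a necessary condition in every dimension.

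\begin{theorem}[White]
\label{thm:white}
If $\PG(n,q)$ has a cyclic parallelism, then $n$ is odd and $\gcd(n,q-1)=1$.
\end{theorem}

Existence for $n>3$ and $q>2$ was left open. Etzion and Vardy~\cite{EtVa12} found
a cyclic parallelism of $\PG(5,3)$ by computer, taking the cyclic shifts of a spread
which is invariant under the Frobenius map. They conjectured that such a spread
exists whenever $q$ and $n$ are primes, $n$ is odd, $n$ divides
$(q^{n-1}-1)/(q^2-1)$, and $\gcd(v,q-1)=1$. These conditions hold for every prime
$n>q+1$. As far as we know, $\PG(5,3)$ has remained the only space with $n>3$ and
$q>2$ in which a transitive parallelism is known. Hawtin~\cite{Haw24} extended
Baker's construction to larger fields of even order, but in his packings every
line is covered $q-1$ times.

We prove that for every $q$ there is an $n_0(q)$ such that the converse of
Theorem~\ref{thm:white} holds for all $n\geq n_0(q)$. In the same range we prove
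the conjecture of Etzion and Vardy, also when $q$ is not a prime, and we show that
there are $v^{\Omega(v)}$ inequivalent cyclic parallelisms. We do not compute
$n_0(q)$, and the dimensions below it remain open.

The proof uses absorption. Its outline (reserve, absorber, boosting, nibble, cover)
is that of Keevash~\cite{Kee24}, which follows Delcourt and Postle~\cite{DePo24}.
Boosting is due to Glock, K\"uhn, Lo, and Osthus~\cite{GKLO23}. Integral absorbers
and the elimination of cancelling pairs come from~\cite{Kee14,Kee24}, and they were
used for subspace designs by Keevash, Sah, and Sawhney~\cite{KSS22}. The theorems
of these papers do not apply to our problem, in which each line is prescribed up to
a cyclic shift. The main task is to show that this restriction creates no further
arithmetic obstruction, by relations which are short enough to be absorbed. We do
this with a determinant over the group ring of the cyclic group.

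In Section~\ref{sec:base} the problem is translated into a perfect matching problem
in a hypergraph. Section~\ref{sec:tools} collects the geometric and combinatorial
tools. Solutions with integer coefficients are found in Section~\ref{sec:rep}, and
they are turned into absorbers in Section~\ref{sec:abs}. The parallelisms are
constructed in Section~\ref{sec:con}. Open problems are listed in
Section~\ref{sec:end}.

\section{Base Spreads and a Related Hypergraph}
\label{sec:base}

From now on $q$ is fixed, $n$ is odd, $\gcd(n,q-1)=1$, and $n$ is sufficiently large
in terms of $q$. All implied constants depend only on $q$. Note that
$n=\Theta(\log v)$. We put
$$
k=q+2,\qquad D=q(q+1).
$$

Let $F=\F_{q^n}$ and let $G$ be the subgroup of order $v$ in $F^*$. Since
$v\equiv n \pmod{q-1}$, we have $F^*=G\times\F_q^*$. Since $n$ is odd,
$v\equiv 1\pmod D$, and so every element of $G$ is a $D$-th power in $G$.

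We take $V=F\oplus\F_q$ as the vector space of $\PG(n,q)$, and write $\bar y\in F$
for the first component of $y\in V$. The group $G$ acts on $V$ by $t(x,a)=(tx,a)$,
and it fixes the point $\infty=\Span{(0,1)}$. Let $\cP$ be the set of all other
points. Each of them is uniquely of the form $\Span{(t,a)}$ with $t\in G$ and
$a\in\F_q$, and we call $a$ its \emph{layer}. The group $G$ acts regularly on each
layer. Let
$$
x_a=\Span{(1,a)},\qquad X=\{x_a : a\in\F_q\}.
$$
Then $\ell_0=X\cup\{\infty\}$ is a line.

The \emph{color} of a line is its orbit under $G$. A \emph{base spread} is a spread
with exactly one line of each color.

\begin{lemma}
\label{lem:base}
Each color consists of $v$ lines. If $\cS$ is a base spread, then
$\{t\cS : t\in G\}$ is a cyclic parallelism.
\end{lemma}
\begin{proof}
If $t$ fixes a line, then it preserves the projection of this line to $F$, which has
dimension one or two. Hence $t$ has degree at most two over $\F_q$. As $n$ is odd,
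$t\in\F_q\cap G=\{1\}$. The second claim follows from the first.
\end{proof}

The lines through $\infty$ form one color. Let $\cL$ be the set of the other lines
and $\cC$ the set of their colors. Let $H$ be the $k$-uniform hypergraph on the
vertex set $\Gamma=\cP\cup\cC$ with one edge for each $\ell\in\cL$, consisting of
the points of $\ell$ and its color. A partition of $\Gamma\setminus X$ into edges
gives, together with $\ell_0$, a base spread.

We have $|\cP|=qv$ and $|\cC|<v$. Each point has degree $v-1$ in $H$ and each color
has degree $v$. Any two vertices lie in at most $q+1$ common edges. For a point and
a color this holds because $G$ acts freely on $\cP$.

To prove our two results together, let $\Phi$ be one of the following groups:
\begin{itemize}
\item the trivial group;
\item if $n$ is a prime, the group of order $n$ generated by the Frobenius map
$\varphi(x,a)=(x^q,a)$.
\end{itemize}
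Since $\varphi$ normalizes $G$, the group $\Phi$ acts on $H$. It preserves the layers
and fixes each point of $X$. In what follows, the words \emph{orbit} and
\emph{invariant} refer to $\Phi$.

\begin{lemma}
\label{lem:free}
The group $\Phi$ acts freely on $\Gamma\setminus X$.
\end{lemma}
\begin{proof}
Let $|\Phi|=n$. If $\varphi$ fixes $\Span{(t,a)}$, then $t\in\F_q\cap G=\{1\}$. If
$\varphi$ fixes a color, then it fixes one of its lines, because $v\equiv 1\pmod n$.
The prime $n$ does not divide $|\mathrm{GL}(2,q)|$, so $\varphi$ fixes every vector
of this line. Thus the line is $\ell_0$, whose color is not in $\cC$.
\end{proof}

A subset of $\Gamma$ is \emph{free} if its images under $\Phi$ are pairwise disjoint.
It is \emph{tileable} if it is partitioned by an invariant set of edges. A
\emph{forbidden set} is an invariant set $B$ with $X\subseteq B\subseteq\Gamma$. A
list of vertices is \emph{fresh} for $B$ if its entries lie outside $B$ and in
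distinct orbits. By Lemma~\ref{lem:free}, a fresh list forms a free set.

We identify sets with their characteristic vectors. For a vector $f$, or an element
of $\Z[G]$, let $|f|$ be obtained by taking absolute values of the coefficients, and
let $\|f\|$ be the sum of these absolute values. Inequalities between vectors are
coordinatewise. We use three linear maps.
\begin{itemize}
\item For $\ell\in\cL$, let $\partial\ell\in\Z^\Gamma$ be its edge.
\item For any line $\ell$, let $\pt(\ell)=\ell\cap\cP\in\Z^\cP$. This map commutes
with $G$. We put $\Lambda=\pt(\Z^\cL)$.
\item For a vector $f$ on $\cP$, let $\tau(f)$ be the vector of its $q$ sums over the
layers. For a color $c$ put $\tau(c)=\tau(\pt(\ell))$, where $\ell$ is any line of
color $c$.
\end{itemize}
A real vector $d$ on $\Gamma$ is \emph{balanced} if
$$
\tau(d|_\cP)=\sum_{c\in\cC}d(c)\tau(c).
$$
An integer vector $d$ is \emph{admissible} if it is balanced and $d|_\cP\in\Lambda$.
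The admissible vectors form a group which contains all edges.

\begin{lemma}
\label{lem:adm}
The set $\Gamma\setminus X$ is admissible.
\end{lemma}
\begin{proof}
Counting incidences between the layer $a$ and $\cL$ gives
$v(v-1)=v\sum_{c\in\cC}\tau(c)_a$. Each layer has $v-1$ points outside $X$, so the set
is balanced. Since $n$ is odd, $\ell_0$ lies in a spread, and hence
$\cP\setminus X\in\Lambda$.
\end{proof}

\section{Geometric and Combinatorial Tools}
\label{sec:tools}

The first tool is a regulus and its opposite. For linearly independent
$x,y,y',z\in V$, the \emph{grid} on these vectors consists of the $(q+1)^2$ points
$$
\Span{a_0b_0x+a_1b_0y+a_0b_1y'+a_1b_1z},\qquad (a_0:a_1),\,(b_0:b_1)\in\PG(1,q).
$$
Fixing $(b_0:b_1)$ partitions the grid into a set $\cR$ of $q+1$ lines, one of which is
$\Span{x,y}$. Fixing $(a_0:a_1)$ gives a second partition $\cR'$, which contains
$\Span{x,y'}$. The plane $\Span{x,y,y'}$ meets the grid only in these two lines.

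\begin{lemma}
\label{lem:local}
\begin{enumerate}
\item[(a)] For $x\in\cP$ there is $d_x\in\Z^\cL$ with $\pt(d_x)=Dx$ and $\|d_x\|=O(1)$.
\item[(b)] If the lines $\ell,\ell'$ contain $\infty$, then $\pt(\ell-\ell')=\pt(w)$ for
some $w\in\Z^\cL$ with $\|w\|\leq 2q$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), take a plane through $x$ which misses $\infty$. Let $d_x$ be $q+1$ times the
sum of its lines through $x$, minus the sum of all its lines. For (b), assume
$\ell\neq\ell'$, take a grid with $\ell\in\cR$ and $\ell'\in\cR'$, and let
$w=(\cR'-\ell')-(\cR-\ell)$.
\end{proof}

The next two lemmas supply fresh vertices.

\begin{lemma}
\label{lem:edges}
Let $B$ be a forbidden set.
\begin{enumerate}
\item[(a)] For $Y\subseteq\cP$, the set $tY$ is fresh for $B$ for all but
$|Y||B|+|Y|^2n$ elements $t\in G$.
\item[(b)] For $u\in\Gamma$, all but $(q+1)|B|+O(n)$ of the edges $E$ through $u$ have
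their vertices in distinct orbits and satisfy $(E\setminus\{u\})\cap B=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
The terms with $|B|$ count the choices which meet $B$. It remains to consider two points
in one orbit when $|\Phi|=n$. Let $0<i<n$. The fixed field of $x\mapsto x^{q^i}$ is
$\F_q$. Therefore $t\mapsto t^{q^i-1}$ is injective on $G$, and for given points
$y_1,y_2$ at most one $t$ satisfies $\varphi^i(ty_1)=ty_2$. This proves (a), and also
(b) when $u$ is a color.

Suppose that a line through the point $u=\Span{x}$ contains two distinct points
$\Span{y}$ and $\Span{\varphi^iy}$. Then $\bar x=\alpha\bar y+\beta\bar y^{q^i}$ with
$(0,0)\neq(\alpha,\beta)\in\F_q^2$. The right side is $\F_q$-linear in $\bar y$, and its
kernel has at most $q$ elements. So there are $O(1)$ such lines for each $i$.
\end{proof}

\begin{lemma}
\label{lem:generic}
There is a constant $\gamma=\gamma(q)$, $0<\gamma\leq 1/(10k^2)$, with the following
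property. Let $B$ be a forbidden set with $|B|\leq\gamma v$, let $1\neq t\in G$, and let
$W\subset V$ be a subspace of dimension at most three. Then there is $z\notin W$ such that,
for $W'=W+\Span{z}$, we have $\infty\notin W'\setminus W$, and the following vertices
together form a fresh list for $B$:
\begin{itemize}
\item the points of $W'\setminus W$, and their images under $t$;
\item the colors of the lines of $\cL$ which lie in $W'$ but not in $W$, one entry for
each line.
\end{itemize}
\end{lemma}
\begin{proof}
The points in question are $\Span{z+r}$ and the lines are $\Span{p,z+r}$, where
$p,r\in W$ and $\bar p\neq 0$. There are $O(1)$ choices for $p$ and $r$, and at most $q+1$
lines through $\Span{p}$ have any given color. Hence $O(|B|)$ values of $z$ lie in $W$,
give the point $\infty$, or give an entry in $B$.

Suppose that two different entries lie in one orbit. After interchanging them if necessary,
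$\varphi^i\in\Phi$ maps the second to the first for some $0\leq i<n/2$. Put $m=q^i$. We show
that $\bar z$ is a root of one of $O(n)$ nonzero polynomials of degree at most $q^{n/2}+1$.

For two points we get
$$
s_2^m(\bar z+\bar r_2)^m=\lambda s_1(\bar z+\bar r_1),\qquad s_1,s_2\in\{1,t\},\quad
\lambda\in\F_q^*.
$$
If $m>1$, this equation has degree $m$. If $m=1$, then $s_1\neq s_2$, since the entries are
different. The coefficient $s_2-\lambda s_1$ of $\bar z$ is then nonzero because
$t\notin\F_q$.

For two colors we get $s\varphi^i\Span{p_2,z+r_2}=\Span{p_1,z+r_1}$ with $s\in G$. So there
are $\alpha_1,\ldots,\alpha_4\in\F_q$ with
$$
s\bar p_2^{\,m}=\alpha_1\bar p_1+\alpha_2(\bar z+\bar r_1),\qquad
s(\bar z+\bar r_2)^m=\alpha_3\bar p_1+\alpha_4(\bar z+\bar r_1).
$$
Eliminating $s$ gives
$$
\bigl(\alpha_1\bar p_1+\alpha_2(\bar z+\bar r_1)\bigr)(\bar z+\bar r_2)^m
=\bar p_2^{\,m}\bigl(\alpha_3\bar p_1+\alpha_4(\bar z+\bar r_1)\bigr).
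$$
If $\alpha_2\neq0$, this has degree $m+1$. If $\alpha_2=0$ and $m>1$, then $\alpha_1\neq0$ and
the degree is $m$. If $\alpha_2=0$ and $m=1$, the coefficient of $\bar z$ is
$\alpha_1\bar p_1-\alpha_4\bar p_2=(s-\alpha_4)\bar p_2$. The two lines are different, so
$s\neq1$. Hence $s\notin\F_q$, and the coefficient is nonzero.

Altogether $O(|B|+nq^{n/2})$ vectors $z$ are excluded, which is less than $|V|$ if $\gamma$ is
small.
\end{proof}

We fix this $\gamma$ for the rest of the paper. The last two tools are known results. The
first is the existence of superconcentrators of linear size.

\begin{theorem}[Valiant~\cite{Val76}, Pippenger~\cite{Pip77}]
\label{thm:super}
For every $m\geq1$ there is an acyclic directed graph with $O(m)$ nodes and arcs which has
$m$ \emph{inputs}, with no incoming arcs, and $m$ other nodes called \emph{outputs}, with no
outgoing arcs, such that any $j$ inputs can be joined to any $j$ outputs, in some order, by
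$j$ node-disjoint directed paths.
\end{theorem}

The second is a special case of the bound on the chromatic index of Kang, K\"uhn, Methuku,
and Osthus~\cite{KKMO23}, which sharpens a theorem of Molloy and Reed~\cite{MoRe00}.

\begin{theorem}
\label{thm:nibble}
Let $k\geq3$ be fixed and let $N$ be sufficiently large. Consider a $k$-uniform
multi-hypergraph on $N$ vertices with all degrees at most $\Delta$, in which any two vertices
lie in at most $C$ edges. If $\Delta\geq\sqrt N$ and $C\leq\sqrt\Delta$, then its edges can be
partitioned into at most $\Delta+\Delta(C/\Delta)^{1/k}$ matchings.
\end{theorem}

\section{Representation of Admissible Vectors}
\label{sec:rep}

In this section we show that every admissible vector is an integer combination of edges, and
that one small multiset of edges serves for all small admissible vectors with a given support.

Call $w\in\Z^\cL$ \emph{neutral} if its coefficients sum to zero on each color. In this case
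$\partial w=\pt(w)$. Let $\epsilon:\Z[G]\to\Z$ be the ring homomorphism which sums the
coefficients. If $\epsilon(r)=0$, then $rw$ is neutral for every $w\in\Z^\cL$.

\begin{lemma}
\label{lem:shift}
For every line $\ell$ and every $t\in G$ there is a neutral $w\in\Z^\cL$ with
$\pt(w)=(1-t)\pt(\ell)$ and $\|w\|=O(1)$.
\end{lemma}
\begin{proof}
If $\ell\in\cL$, take $w=(1-t)\ell$. If $\infty\in\ell$, write $t=s^D$ with $s\in G$. Then
$$
1-t=(1-s)\Bigl(D-\sum_{i=0}^{D-1}(1-s^i)\Bigr).
$$
By Lemma~\ref{lem:local}, $D\pt(\ell)-\sum_i\pt(\ell-s^i\ell)=\pt(w')$ for some $w'\in\Z^\cL$
with $\|w'\|=O(1)$. Take $w=(1-s)w'$.
\end{proof}

\begin{lemma}
\label{lem:types}
For each $a\in\F_q$ there is an integer combination $\lambda_a$ of lines, possibly including
$\ell_0$, such that $\|\lambda_a\|=O(1)$ and $\tau(\pt(\lambda_a))$ is the unit vector at $a$.
\end{lemma}
\begin{proof}
Let $\nu:F\to\F_q$ be the norm. For $x\neq0$ and $a\neq0$, the point $\Span{(x,1)}$ is in the
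layer $a$ if and only if $\nu(x)=a^{-n}$.

Given $c_b\in\F_q^*$ for each $b\in\F_q$, we count the $u\in F\setminus\F_q$ with
$\nu(u+b)=c_b$ for all $b$. If $\chi$ is a character of $\F_q^*$ of order $q-1$, their number is
$$
\frac{1}{(q-1)^q}\sum_{(j_b)}\ \sum_{u\in F\setminus\F_q}\ \prod_{b\in\F_q}
\chi\bigl(\nu(u+b)/c_b\bigr)^{j_b},\qquad 0\leq j_b\leq q-2.
$$
If some $j_b\neq0$, then $\prod_b(T+b)^{j_b}$ is not a $(q-1)$-th power in $F[T]$, and Weil's
bound~\cite[Theorem 5.41]{LiNi97} shows that the inner sum is $O(q^{n/2})$. So the number is
$q^n/(q-1)^q+O(q^{n/2})$, which is positive.

The line $\Span{(1,0),(u,1)}$ has one point in the layer $0$. By the above, its other $q$ points
can be placed in arbitrary nonzero layers. Thus for $a\neq0$ there is a line $\ell$ with two
points in the layer $a$ and one in every other layer, and we take $\lambda_a=\ell-\ell_0$.
Finally, take $\lambda_0=\ell_0-\sum_{a\neq0}\lambda_a$.
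\end{proof}

\begin{lemma}
\label{lem:det}
There is $e\in\Z[G]$ with $\epsilon(e)=1$ and $\|e\|=O(1)$ with the following property. For every
point $x$ in a layer $b$ there is a neutral $m_x\in\Z^\cL$ such that
$$
\pt(m_x)=e(x-x_b),\qquad \|m_x\|=O(1).
$$
\end{lemma}
\begin{proof}
The group $\Z^\cP$ is a free module over the commutative ring $\Z[G]$, with basis $X$. Write
$\pt(\lambda_a)=\sum_bM_{ab}x_b$. Then $M$ is a $q\times q$ matrix over $\Z[G]$ whose entries
have norm $O(1)$. By Lemma~\ref{lem:types}, $\epsilon(M)$ is the identity matrix. Let $e=\det M$.
Then $\epsilon(e)=1$, $\|e\|=O(1)$, and
$$
ex_b=\pt(\mu_b),\qquad\text{where}\quad \mu_b=\sum_a(\operatorname{adj}M)_{ba}\lambda_a .
$$
Here $\|\mu_b\|=O(1)$. If $x=tx_b$, then $e(x-x_b)=(t-1)\pt(\mu_b)$, and we apply
Lemma~\ref{lem:shift} to each line of $\mu_b$.
\end{proof}

The next lemma concerns only points and lines.

\begin{lemma}
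\label{lem:points}
For every nonnegative $f^*\in\Z^\cP$ there is a nonnegative $w^*\in\Z^\cL$ with
$\|w^*\|\leq(\|f^*\|+1)n^{O(1)}$ such that every $f\in\Lambda$ with $|f|\leq f^*$ equals $\pt(w)$
for some $w\in\Z^\cL$ with $|w|\leq w^*$.
\end{lemma}
\begin{proof}
Choose coordinates on $V$ in which $\infty$ is spanned by the all-one vector. Let $\cF$ be the set
of points of Hamming weight less than $q$. Then $|\cF|=n^{O(1)}$.

Let $\Span{y}\in\cP$ have weight $s\geq q$. Split the support of $y$ into $q$ parts, each of size
at least $\lfloor s/q\rfloor\geq s/(2q)$, and write accordingly $y=\sum_{a\in\F_q}y_a$. Let
$y'=\sum_aay_a$. The other $q$ points on the line $\Span{y,y'}$ are spanned by
$\sum_a(a-b)y_a$, $b\in\F_q$. They have weight at most $(1-\frac1{2q})s$, and in particular the line
is in $\cL$. In $\Z^\cP$, the point $\Span{y}$ is this line minus these $q$ points.

Repeat this step until only points of $\cF$ remain. The recursion has depth $O(\log n)$ and
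branches $q$ ways. So for each $x\in\cP$ we get
$$
x=\pt(r(x))+\pi(x),\qquad r(x)\in\Z^\cL,\quad \pi(x)\in\Z^\cF,
$$
where $r(x)$ and $\pi(x)$ have norm $n^{O(1)}$. Extend $r$ and $\pi$ linearly.

The group $\pi(\Lambda)$ is generated by the vectors $\pi(\pt(\ell))=\pt\bigl(\ell-r(\pt(\ell))\bigr)$,
$\ell\in\cL$. Its image in $(\Z/D\Z)^\cF$ has order at most $D^{|\cF|}$, so at most $|\cF|\log_2D$ of
these vectors generate the image. Denote them by $\pt(w_j)$, where $w_j\in\Z^\cL$ and
$\|w_j\|=n^{O(1)}$.

For $f$ as in the statement, we can now write $\pi(f)=\sum_jc_j\pt(w_j)+Dg$ with $0\leq c_j<D$ and
$g\in\Z^\cF$. Here $\|g\|\leq K$ for an integer $K\leq(\|f^*\|+1)n^{O(1)}$ which does not depend on
$f$. With $d_x$ from Lemma~\ref{lem:local}, take
\begin{align*}
w&=\sum_{x\in\cP}f(x)r(x)+\sum_jc_jw_j+\sum_{x\in\cF}g(x)d_x,\\
w^*&=\sum_{x\in\cP}f^*(x)|r(x)|+D\sum_j|w_j|+K\sum_{x\in\cF}|d_x|.\qedhere
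\end{align*}
\end{proof}

\begin{lemma}
\label{lem:integral}
For every nonnegative $d^*\in\Z^\Gamma$ there is a nonnegative $Q\in\Z^\cL$ with
$\|Q\|\leq(\|d^*\|+1)n^{O(1)}$ such that every admissible $d$ with $|d|\leq d^*$ equals $\partial w$
for some $w\in\Z^\cL$ with $|w|\leq Q$.
\end{lemma}
\begin{proof}
Fix a line $\ell_c$ of each color $c\in\cC$, and put
$$
f=d|_\cP-\sum_cd(c)\pt(\ell_c),\qquad f^*=d^*|_\cP+\sum_cd^*(c)\pt(\ell_c).
$$
Then $f\in\Lambda$, $\tau(f)=0$, and $|f|\leq f^*$. By Lemma~\ref{lem:points}, $f=\pt(w')$ with
$|w'|\leq w^*$, where $w^*$ depends only on $d^*$. Since $\tau(f)=0$, Lemma~\ref{lem:det} gives
$\pt\bigl(\sum_xf(x)m_x\bigr)=ef$. Since $\epsilon(1-e)=0$, the vector
$$
w''=(1-e)w'+\sum_xf(x)m_x
$$
is neutral, and $\pt(w'')=(1-e)f+ef=f$. Hence $w=w''+\sum_cd(c)\ell_c$ satisfies $\partial w=d$. We can
take
\[
Q=|1-e|\,w^*+\sum_xf^*(x)|m_x|+\sum_cd^*(c)\ell_c.\qedhere
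\]
\end{proof}

\section{Switchings and Absorbers}
\label{sec:abs}

We now pass from signed combinations of edges to partitions. Replacing a regulus by its opposite
preserves the points but changes the colors. The colors are restored by the reverse replacement in a
shifted copy of the grid. In other words, for a grid which misses $\infty$ and any $t\in G$,
\begin{equation}
\label{eq:switch}
\partial(\cR+t\cR')=\partial(\cR'+t\cR).
\end{equation}

\begin{lemma}
\label{lem:small}
Let $B$ be a forbidden set with $|B|\leq\gamma v/2$. Let $U\subseteq B$ satisfy $U=\partial w$, where
$w\in\Z^\cL$ and $\|w\|\leq k^2+1$. Then there is a set $A_U$ of size $O(1)$, fresh for $B$, such that both
$A_U$ and $A_U\cup U$ can be partitioned into edges.
\end{lemma}
\begin{proof}
Write $w=M^+-M^-$, where $M^+$ and $M^-$ are multisets of lines with no common line. Let $B_1$ be the
smallest forbidden set which contains $B$ and the edges of all these lines. We modify $M^+$ and $M^-$
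while keeping two properties:
\begin{enumerate}
\item[(i)] $\partial M^+=\partial M^-+U$;
\item[(ii)] outside $B_1$, the vector $\partial M^-$ is the characteristic vector of a free set.
\end{enumerate}
Each step lowers the sum of $\partial M^-$ over $B_1$ and involves $O(1)$ further vertices. So there are
$O(1)$ steps. Below, freshness refers to the union of $B_1$ and the orbits of all the vertices chosen so
far. This forbidden set always has size at most $\gamma v$.

Suppose that $\partial M^-$ is positive at some $u\in B_1$. By (i) there are $\ell^+\in M^+$ and
$\ell^-\in M^-$ whose edges contain $u$. If $\ell^+=\ell^-$, remove one copy of this line from both
multisets. Otherwise there are two cases.

\medskip
\noindent{\bf Case 1: $u$ is a point.}
Write $\ell^+=\Span{x,y}$ and $\ell^-=\Span{x,y'}$. Apply Lemma~\ref{lem:generic} to $\Span{x,y,y'}$, with
any nontrivial element of $G$, to get $z$. In the grid on $x,y,y',z$ we have $\ell^+\in\cR$ and
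$\ell^-\in\cR'$. The grid misses $\infty$, and its other $q^2$ points and the colors of its other $2q$ lines
are fresh. Next choose $t\in G$, by Lemma~\ref{lem:edges}(a), so that the image of the grid under $t$ is
fresh.

\medskip
\noindent{\bf Case 2: $u$ is a color.}
Write $\ell^+=\Span{x,y}$ and $\ell^-=t\ell^+$, where $t\neq1$. Apply Lemma~\ref{lem:generic} with this $t$,
first to $\Span{x,y}$ to get $y'$, and then to $\Span{x,y,y'}$ to get $z$. In the grid on $x,y,y',z$ we have
$\ell^+\in\cR$ and $\ell^-\in t\cR$. The grid misses $\infty$. Its points outside $\ell^+$, their images
under $t$, and the colors of its other $2q+1$ lines are fresh.

\medskip
In both cases make the replacement
\begin{align*}
M^+&\longleftarrow (M^+-\ell^+)+(\cR'+t\cR-\ell^-),\\
M^-&\longleftarrow (M^--\ell^-)+(\cR+t\cR'-\ell^+).
\end{align*}
These are again multisets, and (i) is preserved by~\eqref{eq:switch}. The vector
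$\partial(\cR+t\cR'-\ell^+)$ consists of the vertices of $\partial\ell^-$ other than $u$ and of the fresh
vertices, each taken once. So $\partial M^-$ loses one copy of $u$ and gains only the fresh vertices. Thus (ii)
is preserved.

When the process ends, $\partial M^-$ vanishes on $B_1$, and we take $A_U=\partial M^-$. Then $M^-$ partitions
$A_U$, and by (i) $M^+$ partitions $A_U\cup U$.
\end{proof}

The small absorbers are combined into one large absorber by routing through superconcentrators. Fixed
templates were used in a similar way by Montgomery~\cite{Mon19}, and sorting networks by M\"uyesser and
Pokrovskiy~\cite{MuPo22}.

\begin{lemma}
\label{lem:large}
Let $B$ be a forbidden set with $|B|\leq\gamma v/4$, and let $R\subseteq B\setminus X$ be invariant with
$|R|\leq v^{1-1/(3k^2)}$. Then there is an invariant set $A\subseteq\Gamma\setminus B$ with $|A|=o(v)$ such
that $A\cup L$ is tileable for every invariant admissible set $L\subseteq R$. In particular, $A$ is tileable.
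\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:integral} with $d^*$ equal to $Dn$ on $R$ and zero elsewhere. We regard the resulting $Q$
as a multiset of edges and distinguish between copies of the same edge. The construction below uses
$(|R|+1)n^{O(1)}=o(v)$ vertices in total. Every new set is chosen fresh for the union of $B$ and all the orbits
used earlier, which therefore has size at most $\gamma v/2$.

\medskip
\noindent{\bf Substitutes.}
A \emph{negative substitute} for a vertex $u$ is a set $S=E\setminus\{u\}$, where $E$ is an edge through $u$. A
\emph{positive substitute} for $u$ is a disjoint union $P$ of negative substitutes, one for each vertex other than
$u$ in some edge through $u$. Thus $S+u$ is an edge and $P-u$ is a signed sum of $k$ edges. By
Lemma~\ref{lem:edges}(b), fresh substitutes of both kinds can always be found.

\medskip
\noindent{\bf Networks.}
Let $\omega$ be an orbit of vertices which meets $R$ or an edge of $Q$. Let $I_\omega$ be the set of pairs $(E,u)$
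with $E\in Q$ and $u\in E\cap\omega$. Take a graph from Theorem~\ref{thm:super} with $m=|I_\omega|+1$, and label one
input and one output by each pair in $I_\omega$. If $\omega\subseteq R$, call the remaining output the \emph{root}
of $\omega$. Otherwise delete this output.

Assign to each node $i$ a vertex $u_i\in\omega$. For a node labelled $(E,u)$ it is $u$, and for the other nodes it
is arbitrary. For each node $i$ which is not a root, choose a fresh positive substitute $P_i$ and a fresh negative
substitute $S_i$ for $u_i$. For a root put $P_i=\{u_i\}$. Let $A_0$ be the union of the images under $\Phi$ of all
the chosen substitutes.

\medskip
\noindent{\bf Units.}
The following sets are called \emph{units}:
\begin{enumerate}
\item $P_i\cup S_i$, for each node $i$ which is not a root;
\item $S_i\cup\sigma P_j$, for each arc $i\to j$, where $\sigma\in\Phi$ is chosen with $\sigma u_j=u_i$;
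\item for each $E\in Q$, the union of the $P_i$ over the $k$ inputs with labels $(E,u)$;
\item for each $E\in Q$, the union of the $S_j$ over the $k$ outputs with labels $(E,u)$.
\end{enumerate}
Each unit $U$ is free and is a signed sum of at most $k^2+1$ edges. There are $O(\|Q\|+|R|)$ units. For each in turn
choose a fresh $A_U$ by Lemma~\ref{lem:small}. Then $A_U$ and $A_U\cup U$ are free, so $\Phi A_U$ and
$\Phi A_U\cup\Phi U$ are tileable. Let
$$
A=A_0\cup\bigcup_U\Phi A_U .
$$
It suffices to partition $A_0\cup L$ into sets $\Phi U$. Indeed, we then tile $\Phi A_U\cup\Phi U$ for the units in
this partition, and $\Phi A_U$ for all other units.

\medskip
\noindent{\bf Absorption.}
Let $L\subseteq R$ be invariant and admissible, and let $L_0$ contain one vertex from each orbit in $L$. Since
$|\Phi|$ is coprime to $D$, there is $0<c<D$ with $c|\Phi|\equiv1\pmod D$. Put
$$
d=L_0+c\bigl((L\cap\cP)-|\Phi|\,(L_0\cap\cP)\bigr).
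$$
The group $\Phi$ preserves the layers. Hence $L_0$ is balanced, the second term has zero sum on each layer, and $d$
is balanced. Also $d|_\cP\equiv c\,(L\cap\cP)\pmod D$, so $d|_\cP\in\Lambda$ by Lemma~\ref{lem:local}(a). Thus $d$ is
admissible, and $|d|\leq d^*$. Therefore $d=\partial M^+-\partial M^-$ for two submultisets $M^+,M^-$ of $Q$.

Activate the inputs with labels $(E,u)$, $E\in M^+$, the outputs with labels $(E,u)$, $E\in M^-$, and the roots of the
orbits in $L$. The sum of $d$ over an orbit is one if the orbit is in $L$ and zero otherwise. So each network has
equally many active inputs and active outputs, and we join them by node-disjoint paths.

Take the units of type 2 for the arcs of these paths, of type 3 for $E\in M^+$, of type 4 for $E\in M^-$, and of type 1
for the nodes, other than roots, which lie on no path. Up to the action of $\Phi$, these units use every substitute
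exactly once. For a node $i$ on a path, $P_i$ is used by the incoming arc, or by a unit of type 3 if $i$ is the first
node. Likewise $S_i$ is used by the outgoing arc, or by a unit of type 4 if $i$ is the last node and is not a root. The
vertex of a root is used exactly when its orbit is in $L$. This is the required partition of $A_0\cup L$.
\end{proof}

\section{Construction of Cyclic Parallelisms}
\label{sec:con}

Once the absorber is set aside, almost all of the remaining vertices have to be covered. The bound in the next lemma
does not depend on the size of the set which was removed.

\begin{lemma}
\label{lem:almost}
Let $B$ be a forbidden set such that $|B|\leq\gamma v$ and $\Gamma\setminus B$ is balanced. Then some tileable subset of
$\Gamma\setminus B$ misses only $O(nv^{1-1/k})$ vertices of $\Gamma\setminus B$.
\end{lemma}
\begin{proof}
Let $H'$ consist of the free edges which avoid $B$. By Lemma~\ref{lem:edges}(b), every vertex outside $B$ has degree at
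least $(1-k\gamma)v$ in $H'$. We first find weights in $[0,2/v]$ on the edges of $H'$ which sum to one at each vertex
outside $B$.

Let $d$ be a balanced real vector which vanishes on $B$, and let $\delta=\max_u|d(u)|$. For $\ell\in\cL$ of color $c$ put
$z_1(\ell)=d(c)/v$. Then $g=d-\partial z_1$ vanishes on $\cC$, has zero sum on each layer, and has entries of absolute
value at most $2\delta$. Put
$$
z_2(\ell)=\frac1{v-1}\sum_{x\in\ell}g(x),
$$
where the sum is over the points of $\ell$. The layer sums of $g$ vanish, so $\partial z_2$ vanishes on $\cC$. If $x\in\cP$
and $\ell_x$ is the line through $x$ and $\infty$, then
$$
(\partial z_2)(x)=g(x)+\frac1{v-1}\sum_{y\in\cP\setminus\ell_x}g(y)=g(x)-\frac1{v-1}\sum_{y\in\cP\cap\ell_x}g(y).
$$
Let $z$ be the restriction of $z_1+z_2$ to $H'$. Its entries have absolute value at most $2k\delta/v$. The vector
$d-\partial z$ is balanced and vanishes on $B$, and its entries have absolute value at most
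$$
\frac{2q\delta}{v-1}+k\gamma v\cdot\frac{2k\delta}{v}\leq\frac\delta2 .
$$
Iterating and summing the geometric series, we obtain $z^*$ on $H'$ with $\partial z^*=d$ and with entries of absolute value
at most $4k\delta/v$.

Apply this with $d(u)=1-\deg_{H'}(u)/v$ for $u\notin B$. This vector is balanced and has $\delta\leq k\gamma$. The weights
$\xi(E)=1/v+z^*(E)$ lie in $[0,2/v]$ and sum to one at each vertex outside $B$. After averaging over $\Phi$ we may assume
that they are invariant.

Now pass to the multi-hypergraph whose vertices are the orbits in $\Gamma\setminus B$ and whose edges are the orbits of the
edges of $H'$. It is $k$-uniform, it has $N$ vertices with $v/n\leq N\leq(q+1)v$, and any two vertices lie in at most $kn$
edges. Keep the orbit of $E$ with probability $v\xi(E)/2$, independently for different orbits. An orbit of free edges has at
most one member through a given vertex, so every degree has expectation $v/2$. By Chernoff's inequality there is an outcome
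in which all degrees differ from $v/2$ by at most $v^{2/3}$.

This outcome has at least $N(v/2-v^{2/3})/k$ edges. Apply Theorem~\ref{thm:nibble} with $\Delta=v/2+v^{2/3}$ and $C=kn$. The
largest of the matchings covers all but a fraction $O((n/v)^{1/k})$ of the vertices. Its preimage in $\Gamma$ is the required
set.
\end{proof}

\begin{lemma}
\label{lem:extend}
Let $\cS_0$ be an invariant set of pairwise disjoint lines of distinct colors, with $\ell_0\in\cS_0$ and
$|\cS_0|\leq\gamma v/(10k)$. Then $\cS_0$ is contained in an invariant base spread.
\end{lemma}
\begin{proof}
Let $B_0$ be the union of $X$ and the edges of the lines in $\cS_0\setminus\{\ell_0\}$. Then $|B_0|\leq\gamma v/10$, and
$\Gamma\setminus B_0$ is admissible by Lemma~\ref{lem:adm}. We have to show that it is tileable.

\medskip
\noindent{\bf Step 1: the reserve.}
By Lemma~\ref{lem:edges}(b), each $u\notin B_0$ lies in at least $v/2$ free edges which avoid $B_0$. Each of them shares an
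orbit other than that of $u$ with at most $k^2n$ of them. So we can select at least $v/(2k^2n)$ of these edges, no two of which
share such an orbit.

Put each orbit in $\Gamma\setminus B_0$ into a set $R_0$ independently with probability $\rho=v^{-1/(2k^2)}$. By Chernoff's
inequality there is an outcome with $|R_0|=O(\rho v)$ in which, for every $u\notin B_0$, at least
\begin{equation}
\label{eq:reserve}
\frac{\rho^{k-1}v}{4k^2n}\geq\frac{v^{1-1/(2k)}}{4k^2n}
\end{equation}
of the selected edges through $u$ lie in $R_0\cup\{u\}$. Call them the \emph{reserve edges} of $u$.

For each orbit in $R_0$ in turn, use Lemma~\ref{lem:edges}(b) to choose an edge through one of its vertices whose other vertices
are fresh for $B_0$, $R_0$, and the earlier choices. The images of these edges under $\Phi$ form a tileable set $R\supseteq R_0$
which is disjoint from $B_0$ and has size $O(\rho v)$.

\medskip
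\noindent{\bf Step 2: the absorber.}
Apply Lemma~\ref{lem:large} to $R$ and the forbidden set $B_0\cup R$ to obtain $A$.

\medskip
\noindent{\bf Step 3: the main part.}
Let $B=B_0\cup R\cup A$. Since $R$ and $A$ are tileable, $\Gamma\setminus B$ is admissible. By Lemma~\ref{lem:almost}, we can
tile it apart from an invariant set $Y$ of size $O(nv^{1-1/k})$.

\medskip
\noindent{\bf Step 4: the leftover.}
For each orbit in $Y$ in turn, choose a vertex $u$ in it and a reserve edge of $u$ which avoids the orbits already used in this
step. Add all the images of this edge to the tiling. At most $k|Y|$ orbits are used, and each excludes at most one reserve edge
of $u$. Since $k|Y|$ is smaller than the number in~\eqref{eq:reserve}, the choice is always possible.

\medskip
\noindent{\bf Step 5: completion.}
The vertices of $\Gamma\setminus B_0$ which are still uncovered form a set $A\cup L$, where $L\subseteq R$ is invariant. The set
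$L$ is obtained from $\Gamma\setminus B_0$ by removing disjoint tileable sets, so it is admissible. By Lemma~\ref{lem:large},
$A\cup L$ is tileable.
\end{proof}

Take $\cS_0=\{\ell_0\}$ in Lemma~\ref{lem:extend}, with each of the two choices of $\Phi$. Together with Lemma~\ref{lem:base} and
Theorem~\ref{thm:white}, this gives the main result.

\begin{theorem}
\label{thm:main}
For every prime power $q$ there is an $n_0(q)$ such that the following hold for all $n\geq n_0(q)$.
\begin{enumerate}
\item[(a)] $\PG(n,q)$ has a cyclic parallelism if and only if $n$ is odd and $\gcd(n,q-1)=1$.
\item[(b)] If $n$ is a prime, then $\PG(n,q)$ has a base spread which is invariant under the Frobenius map. The resulting cyclic
parallelism admits a collineation group of order $n(q^n-1)/(q-1)$.
\end{enumerate}
\end{theorem}

\noindent{\bf Remark.}
Part (b) is the conjecture of~\cite{EtVa12} for $n\geq n_0(q)$. The description there also sorts the lines of the base spread,
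other than $\ell_0$ and those in $F\oplus0$, into $q-1$ Frobenius-invariant classes whose colors are permuted by $F^*/G$. This is no
further restriction. These colors correspond to the nonzero elements of $F/\F_q$, on which $F^*/G\cong\F_q^*$ acts freely by scalars.
This action commutes with the free action of $\Phi$, and the two groups have coprime orders, so their product also acts freely.

\begin{cor}
If $n\geq n_0(q)$ is odd and $\gcd(n,q-1)=1$, then $\PG(n,q)$ has $v^{\Omega(v)}$ pairwise inequivalent cyclic parallelisms.
\end{cor}
\begin{proof}
Let $\Phi$ be trivial and fix $m=\lfloor\gamma v/(10k)\rfloor-1$ colors in $\cC$. Choose a line of each of these colors in turn,
disjoint from $\ell_0$ and from the earlier lines. By Lemma~\ref{lem:edges}(b) there are at least $v/2$ choices each time. By
Lemma~\ref{lem:extend} we obtain at least $(v/2)^m$ different base spreads. A parallelism has $v$ spreads, and $\PG(n,q)$ has
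$q^{O(n^2)}$ collineations, so there are at least $(v/2)^m/q^{O(n^2)}$ equivalence classes.
\end{proof}

\section{Conclusions and Open Problems}
\label{sec:end}

Over each finite field, the existence of cyclic parallelisms is now decided in all but finitely many dimensions, and White's condition
is the only obstruction in large dimension. In particular, transitive parallelisms exist in infinitely many dimensions over every finite
field. Some restriction on $n$ is needed, since $\PG(3,q)$ has no cyclic parallelism when $3$ divides $q$~\cite{Whi02}. By
Theorem~\ref{thm:main}, this exception does not persist for large $n$ divisible by the characteristic.

The following problems remain open.
\begin{itemize}
\item Determine the smallest possible $n_0(q)$. Is it bounded independently of $q$? The first case is $\PG(5,q)$ with
$q\not\equiv1\pmod 5$.

\item Find an explicit family of base spreads for some $q>2$ and infinitely many $n$.

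\item Decide whether a noncyclic group can act transitively on the spreads of a parallelism when $\gcd(n,q-1)>1$.

\item Decide which projective spaces have a parallelism that is invariant under a Singer cycle of the whole space. Examples are known in
$\PG(5,2)$, $\PG(7,2)$, and $\PG(9,2)$; see~\cite{Bra06}.
\end{itemize}

\begin{thebibliography}{99}
\bibitem{Bak76} {\sc R. D. Baker}, {\sl Partitioning the planes of $AG_{2m}(2)$ into 2-designs}, {\em Discrete Math.} 15 (1976), 205--211.
\bibitem{Beu74} {\sc A. Beutelspacher}, {\sl On parallelisms in finite projective spaces}, {\em Geom. Dedicata} 3 (1974), 35--40.
\bibitem{Bra06} {\sc M. Braun}, {\sl Construction of a point-cyclic resolution in PG(9,2)}, {\em Innov. Incidence Geom.} 3 (2006).
\bibitem{DePo24} {\sc M. Delcourt and L. Postle}, {\sl Refined absorption: a new proof of the existence conjecture}, arXiv:2402.17855.
\bibitem{Den72} {\sc R. H. F. Denniston}, {\sl Some packings of projective spaces}, {\em Atti Accad. Naz. Lincei Rend.} 52 (1972), 36--40.
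\bibitem{Den73} {\sc R. H. F. Denniston}, {\sl Cyclic packings of the projective space of order 8}, {\em Atti Accad. Naz. Lincei Rend.} 54 (1973), 373--377.
\bibitem{EtVa12} {\sc T. Etzion and A. Vardy}, {\sl Automorphisms of codes in the Grassmann scheme}, arXiv:1210.5724.
\bibitem{GKLO23} {\sc S. Glock, D. K\"uhn, A. Lo, and D. Osthus}, {\sl The existence of designs via iterative absorption: hypergraph $F$-designs for arbitrary $F$}, {\em Mem. Amer. Math. Soc.} 284 (2023), no. 1406.
\bibitem{Haw24} {\sc D. R. Hawtin}, {\sl Transitive $(q-1)$-fold packings of $PG_n(q)$}, arXiv:2402.00780.
\bibitem{Joh10} {\sc N. L. Johnson}, {\em Combinatorics of Spreads and Parallelisms}, CRC Press, 2010.
\bibitem{KKMO23} {\sc D. Y. Kang, D. K\"uhn, A. Methuku, and D. Osthus}, {\sl New bounds on the size of nearly perfect matchings in almost regular hypergraphs}, {\em J. London Math. Soc.} 108 (2023); arXiv:2010.04183.
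\bibitem{Kee14} {\sc P. Keevash}, {\sl The existence of designs}, arXiv:1401.3665.
\bibitem{Kee24} {\sc P. Keevash}, {\sl A short proof of the existence of designs}, arXiv:2411.18291.
\bibitem{KSS22} {\sc P. Keevash, A. Sah, and M. Sawhney}, {\sl The existence of subspace designs}, arXiv:2212.00870.
\bibitem{LiNi97} {\sc R. Lidl and H. Niederreiter}, {\em Finite Fields}, 2nd ed., Cambridge University Press, 1997.
\bibitem{MoRe00} {\sc M. Molloy and B. Reed}, {\sl Near-optimal list colorings}, {\em Random Structures Algorithms} 17 (2000), 376--402.
\bibitem{Mon19} {\sc R. Montgomery}, {\sl Spanning trees in random graphs}, {\em Adv. Math.} 356 (2019), 106793.
\bibitem{MuPo22} {\sc A. M\"uyesser and A. Pokrovskiy}, {\sl A random Hall--Paige conjecture}, arXiv:2204.09666.
\bibitem{PeWi98} {\sc T. Penttila and B. Williams}, {\sl Regular packings of $PG(3,q)$}, {\em European J. Combin.} 19 (1998), 713--720.
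\bibitem{Pip77} {\sc N. Pippenger}, {\sl Superconcentrators}, {\em SIAM J. Comput.} 6 (1977), 298--304.
\bibitem{Pri98} {\sc A. R. Prince}, {\sl The cyclic parallelisms of $PG(3,5)$}, {\em European J. Combin.} 19 (1998), 613--616.
\bibitem{Val76} {\sc L. G. Valiant}, {\sl Graph-theoretic properties in computational complexity}, {\em J. Comput. System Sci.} 13 (1976), 278--285.
\bibitem{Whi02} {\sc C. T. White}, {\em Two Cyclic Arrangement Problems in Finite Projective Geometry: Parallelisms and Two-Intersection Sets}, Ph.D. thesis, California Institute of Technology, 2002.
\bibitem{XuFe23} {\sc L. Xu and T. Feng}, {\sl The chromatic index of finite projective spaces}, {\em J. Combin. Des.} 31 (2023).
\bibitem{ZZS71} {\sc G. V. Zaicev, V. A. Zinoviev, and N. V. Semakov}, {\sl Interrelation of Preparata and Hamming codes and extension of Hamming codes to new double-error-correcting codes}, {\em Proc. 2nd Int. Symp. Information Theory} (1971), 257--263.
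\end{thebibliography}

\end{document}
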